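# Prescribed bubbles for the H-system via a weighted Cauchy kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chanillo and Malchiodi proved that every finite union of unit spheres through the origin is a limit of images of solutions of $\Delta u=2u_x\wedge u_y$ on the disc, with boundary values tending to zero. We give a short proof based on one explicit integral operator and the contraction principle. The same argument realizes every connected finite union of unit spheres that contains the origin.

## 1. Introduction

Let $D\subset\mathbb C$ be the open unit disc, and consider maps $u:D\to\mathbb R^3$ solving

$$\Delta u=2\,u_x\wedge u_y. \tag{H}$$

### Known results

Brezis and Coron [2] studied sequences of solutions with bounded energy whose boundary values tend to $0$ in $H^{1/2}\cap L^\infty$. Along a subsequence, the images converge either to $\{0\}$ or to a connected finite union of unit spheres containing $0$. They asked whether every such configuration occurs.

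The main theorem of Chanillo and Malchiodi [3, Theorem 1.2] gives a positive answer when all the spheres pass through the origin. Their proof combines nondegeneracy of the degree-one bubble, a Lyapunov–Schmidt reduction, a $C^1$ expansion of the multi-bubble energy, a topological degree argument, and a Wente-type estimate.

Fang, Wei, Zheng and Zhou [4] obtained the same configurations with bubbles of degree two, also by finite-dimensional reduction. I know of no proof by another method. Both papers leave open the case where some spheres miss the origin.

### Results

**Theorem 1.** *Let $S_1,\dots,S_k\subset\mathbb R^3$ be unit spheres passing through $0$, and let $A=S_1\cup\dots\cup S_k$. For small $\varepsilon>0$ there are solutions $u_\varepsilon\in C^\infty(\overline D;\mathbb R^3)$ of* (H) *such that, as $\varepsilon\to0$,*

$$u_\varepsilon(D)\to A\ \text{ in the Hausdorff sense},\qquad u_\varepsilon|_{\partial D}\to0\ \text{ in }C^\infty(\partial D). \tag{1}$$

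*Moreover, given distinct points $p_1,\dots,p_k\in D$ and integers $d_1,\dots,d_k\ge1$, one can arrange that $|\nabla u_\varepsilon|^2\,dx\,dy\rightharpoonup 8\pi\sum_j d_j\delta_{p_j}$ as measures on $\overline D$.*

The case $d_j=1$ gives the Chanillo–Malchiodi theorem, with boundary data $\tilde g_n=u_{1/n}|_{\partial D}$. The case $d_j=2$ gives doubly covered spheres, as in [4].

**Theorem 2.** *Let $A$ be any connected finite union of unit spheres with $0\in A$. Then there are solutions $u_\varepsilon\in C^\infty(\overline D;\mathbb R^3)$ of* (H) *that satisfy* (1) *and have uniformly bounded energy.*

The main contribution is the proof of Theorem 1, which occupies Sections 2 and 3. To my knowledge, the free choice of points and degrees is also new, as is Theorem 2. The latter answers the Brezis–Coron question in the Dirichlet form posed in [3, 4]. As in those papers, the solutions are not required to be conformal. The other results of [3], on the Robin function and on a fixed boundary datum $\varepsilon\tilde g$, are not reproved here.

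### The idea

The theorems let us choose the boundary data. So we impose no boundary condition, and read off the data at the end. Then (H) is a quadratic $\bar\partial$-equation for $u_x-iu_y$, and we may use any right inverse of $\bar\partial$. We choose one for which the whole nonlinearity, including its linearization at the bubbles, is a contraction in a weighted sup norm.

The kernel is a one-variable instance of the weighted kernels of Berndtsson and Andersson [1]. The principle that a strongly subharmonic weight gives a small inverse of $\bar\partial$ is familiar from Hörmander's estimate [6]. No result of either paper is needed. The suggestion that bubbles of higher degree at different scales might reach spheres missing the origin was made in [3].

### Notation and standard facts

Put $B=\{|z|<2\}$ and $\bar\partial=\frac12(\partial_x+i\partial_y)$, and let $dm$ be Lebesgue measure. Constants, including those in $O(\cdot)$, do not depend on $\varepsilon$. We use three standard facts.

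**(F1) Cauchy transform.** If $f\in C(\overline B)$, then $g(z)=\frac1\pi\int_B\frac{f(\zeta)}{z-\zeta}\,dm(\zeta)$ is continuous on $\overline B$, and $\bar\partial g=f$ in $B$ in the sense of distributions.

**(F2) Interior regularity.** A $C^1$ weak solution of (H) is smooth. Solutions tending to $0$ in $C^1$ on an open set tend to $0$ in $C^\infty_{\rm loc}$ there. Both statements follow by iterating the interior estimates for Poisson's equation [5], since the right side of (H) is locally bounded to begin with.

**(F3) Bubbles.** The inverse stereographic projection

$$\Phi(w)=\frac{(2\operatorname{Re}w,\ 2\operatorname{Im}w,\ |w|^2-1)}{1+|w|^2}$$

solves (H), and (H) is invariant under holomorphic substitutions. A *bubble of degree $d$* is a map $\sigma=P+\Phi\circ R$, where $P\in\mathbb R^3$ and $R$ is a rational function of degree $d\ge1$. It maps the Riemann sphere smoothly onto the unit sphere centred at $P$, and $\int_{\mathbb C}|\nabla\sigma|^2=8\pi d$.

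Smoothness on the Riemann sphere gives $|\nabla\sigma(w)|\le K/(1+|w|^2)$ for some $K=K(\sigma)$. Hence, for every rational $f$, the map $\sigma\circ f$ is a smooth solution of (H) with

$$|\nabla(\sigma\circ f)|\le \frac{K|f'|}{1+|f|^2}. \tag{2}$$

## 2. Adding solutions

For $z,\zeta\in\mathbb C$ and integers $M\ge0$, set

$$c(z,\zeta)=\frac{|1+z\bar\zeta|}{\sqrt{(1+|z|^2)(1+|\zeta|^2)}},\qquad F_M(z)=\frac1\pi\int_{\mathbb C}\frac{c(z,\zeta)^M\,dm(\zeta)}{(1+|\zeta|^2)\,|z-\zeta|},$$

and let $\gamma(M)=\sup_{\mathbb C}F_M$. By Cauchy–Schwarz, $c\le1$, with equality only when $\zeta=z$.

**Lemma 3.** *$\gamma(M)\to0$ as $M\to\infty$.*

*Proof.* Substitute $\zeta=z+\xi$. For $z$ in a bounded set, the integrand is dominated by the integrable function $C|\xi|^{-1}(1+|\xi|^2)^{-1}$. So each $F_M$ is continuous, and $F_M\downarrow0$ pointwise. By Dini's theorem the convergence is locally uniform.

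Since $F_M\le F_0$, it remains to see that $F_0$ vanishes at infinity. Now $\pi F_0$ is the convolution of $(1+|\xi|^2)^{-1}\in L^3\cap L^{3/2}$ with $|\xi|^{-1}\in L^{3/2}+L^3$, and the convolution of an $L^3$ function with an $L^{3/2}$ function vanishes at infinity. ∎

**Proposition 4.** *Fix constants $K_1,\dots,K_k>0$ and positive integers $M_1,\dots,M_k$ with*

$$K_j\,\gamma(M_j)\le\frac1{10k}. \tag{3}$$

*Fix points $p_j\in D$, not necessarily distinct. For each small $\varepsilon>0$, let $r_j\in(0,1)$ be radii and let $v_j$ be smooth solutions of* (H) *on $\mathbb C$. Put*

$$\rho_j(z)=\sqrt{r_j^2+|z-p_j|^2},\qquad \omega=\prod_{j=1}^k\rho_j^{M_j}.$$

*Assume that, uniformly on $\overline B$ as $\varepsilon\to0$,*

$$\text{(a)}\quad|\nabla v_j|\le \frac{K_jr_j}{\rho_j^2}+o(1),\qquad\qquad\text{(b)}\quad \sum_{i\ne j}|\nabla v_i|\,|\nabla v_j|\le\eta\,\omega,$$

*where $0<\eta=\eta(\varepsilon)\to0$. Then for small $\varepsilon$ there is a smooth solution $u$ of* (H) *on $B$ with*

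$$\Big\|u-\sum_jv_j\Big\|_{C^1(B)}=O(\eta).$$

*Proof.* **Step 1: a first-order equation.** For $\psi=a-ib$ with $a,b\in\mathbb R^3$, let $Q(\psi)=a\wedge b$. This is the diagonal of the real-bilinear map $(\psi,\psi')\mapsto\operatorname{Im}\psi\wedge\operatorname{Re}\psi'$, which has norm at most $1$.

For a continuous map $\psi=a-ib:B\to\mathbb C^3$, we have $2\bar\partial\psi=(a_x+b_y)+i(a_y-b_x)$ in the sense of distributions. So the equation

$$\bar\partial\psi=Q(\psi) \tag{4}$$

says that $a_y=b_x$ and $a_x+b_y=2a\wedge b$. Since $B$ is simply connected, (4) holds if and only if $\psi=u_x-iu_y$ for a $C^1$ weak solution $u:B\to\mathbb R^3$ of (H). Such a $u$ is smooth by (F2).

**Step 2: a small right inverse of $\bar\partial$.** For $f\in C(\overline B;\mathbb C^3)$, define

$$Tf(z)=\frac1\pi\int_B h(z,\zeta)\,\frac{f(\zeta)}{z-\zeta}\,dm(\zeta),\qquad h(z,\zeta)=\prod_{j=1}^k\left(\frac{r_j^2+(z-p_j)\overline{(\zeta-p_j)}}{r_j^2+|\zeta-p_j|^2}\right)^{M_j}.$$

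The factor $h$ is a polynomial in $z$ with $h(\zeta,\zeta)=1$. Hence $(h-1)/(z-\zeta)$ is a polynomial in $z$ with coefficients continuous in $\zeta$. So $Tf$ differs from the Cauchy transform of $f$ by a holomorphic polynomial. By (F1), $Tf$ is continuous on $\overline B$ and $\bar\partial Tf=f$.

Let $W=\frac1{80}+\sum_jK_jr_j/\rho_j^2$. We claim that

$$|f|\le W\omega\ \text{ on }\overline B\quad\Longrightarrow\quad|Tf|\le\tfrac15\,\omega\ \text{ on }\overline B. \tag{5}$$

Writing $c_j=c\big(\frac{z-p_j}{r_j},\frac{\zeta-p_j}{r_j}\big)\le1$, we have

$$|h(z,\zeta)|=\frac{\omega(z)}{\omega(\zeta)}\prod_jc_j^{M_j}.$$

Against the $j$-th term of $W$, keep only the factor $c_j^{M_j}$. This gives

$$\frac{|Tf(z)|}{\omega(z)}\le\frac1{80\pi}\int_B\frac{dm(\zeta)}{|z-\zeta|}+\sum_j\frac{K_j}\pi\int_{\mathbb C}\frac{c_j^{M_j}\,r_j\,dm(\zeta)}{\rho_j(\zeta)^2\,|z-\zeta|}.$$

The first integral is at most $8\pi$, because $|z-\zeta|\le4$. The substitution $\zeta=p_j+r_j\xi$ turns the $j$-th summand into $K_jF_{M_j}\big(\frac{z-p_j}{r_j}\big)$, which is at most $\frac1{10k}$ by (3). The total is at most $\frac1{10}+\frac1{10}$, proving (5).

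**Step 3: contraction.** Put $\psi_j=(v_j)_x-i(v_j)_y$, so that $|\psi_j|=|\nabla v_j|$ and $\bar\partial\psi_j=Q(\psi_j)$. Define

$$\Psi=\sum_j\psi_j,\qquad E(\chi)=Q(\Psi+\chi)-\sum_jQ(\psi_j).$$

Give $C(\overline B;\mathbb C^3)$ the complete norm $\|\chi\|=\sup|\chi|/\omega$, and let $X$ be the closed ball of radius $\delta=80\eta$ about $0$.

For small $\varepsilon$, (a) gives $|\Psi|\le W$. Also $\delta\omega\le\frac1{80}\le W$, because $\rho_j\le4$ and $\eta\to0$. Thus $|\Psi+\chi|\le2W$ for all $\chi\in X$. Bilinearity and (b) now give, for $\chi,\chi'\in X$,

$$|E(0)|\le\eta\,\omega\le\delta\,W\omega,\qquad|E(\chi)-E(\chi')|\le4\,\|\chi-\chi'\|\,W\omega.$$

By (5),

$$\|TE(0)\|\le\tfrac15\delta,\qquad\|TE(\chi)-TE(\chi')\|\le\tfrac45\|\chi-\chi'\|.$$

So $TE$ maps $X$ into itself and has a fixed point $\chi$. Then $\bar\partial\chi=E(\chi)$, which means that $\Psi+\chi$ solves (4).

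Let $u$ be the corresponding solution of (H), normalized by $u(0)=\sum_jv_j(0)$. Then $|\nabla(u-\sum_jv_j)|=|\chi|\le\delta\omega=O(\eta)$ on $B$. Integrating from $0$ gives the $C^1$ estimate. ∎

## 3. Proof of Theorem 1

Choose a bubble $\sigma_j$ of degree $d_j$ with image $S_j$ and $\sigma_j(0)=0$. Let $K$ be a common constant in (2) for these bubbles. By Lemma 3, fix $M\ge1$ with $2K\gamma(M)\le\frac1{10k}$. Define

$$q_j(z)=\prod_{i\ne j}\Big(\frac{z-p_i}{p_j-p_i}\Big)^{M+3},\qquad f_j(z)=\frac{q_j(z)}{z-p_j},\qquad v_j=\sigma_j(\varepsilon f_j).$$

We apply Proposition 4 with $r_j=\varepsilon$, $K_j=2K$ and $M_j=M$.

**Condition (a).** By (2),

$$|\nabla v_j|\le\frac{K\varepsilon|f_j'|}{1+\varepsilon^2|f_j|^2}=\frac{K\varepsilon\,|(z-p_j)q_j'-q_j|}{|z-p_j|^2+\varepsilon^2|q_j|^2}.$$

Since $q_j(p_j)=1$, there are disjoint discs $U_j\Subset D$, centred at $p_j$ and independent of $\varepsilon$, on which $f_j$ is injective, $|(z-p_j)q_j'-q_j|\le\frac32$ and $|q_j|^2\ge\frac34$. So $|\nabla v_j|\le2K\varepsilon/\rho_j^2$ on $U_j$. On $\overline B\setminus U_j$, both $f_j$ and $f_j'$ are bounded, so $|v_j|+|\nabla v_j|=O(\varepsilon)$ there.

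**Condition (b).** The only finite pole of $f_j'$ is a double pole at $p_j$, and $f_j'$ vanishes to order $M+2$ at every other $p_l$. Hence for $i\ne j$, the product $f_i'f_j'$ is a polynomial divisible by $\prod_l(z-p_l)^M$. On $\overline B$ we therefore have

$$|\nabla v_i|\,|\nabla v_j|\le K^2\varepsilon^2|f_i'f_j'|\le C\varepsilon^2\prod_l|z-p_l|^M\le C\varepsilon^2\omega.$$

So (b) holds with $\eta$ a constant multiple of $\varepsilon^2$.

**Conclusion.** Proposition 4 gives smooth solutions $u_\varepsilon=\sum_jv_j+O(\varepsilon^2)$ on $B$. In the $C^1$ norm,

$$u_\varepsilon=v_j+O(\varepsilon)\ \text{ on }U_j,\qquad u_\varepsilon=O(\varepsilon)\ \text{ on }B\setminus\bigcup_jU_j. \tag{6}$$

By (F2), $u_\varepsilon|_{\partial D}\to0$ in $C^\infty$.

Since $f_j$ has a pole at $p_j$, the set $\varepsilon f_j(U_j)$ contains $\{|w|>C\varepsilon\}\cup\{\infty\}$. Thus $v_j(U_j)$ is an $O(\varepsilon)$-dense subset of $S_j$. By (6) and the fact that $0\in A$, the Hausdorff distance between $u_\varepsilon(D)$ and $A$ is $O(\varepsilon)$.

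Finally, conformal invariance of the energy gives

$$\int_{U_j}|\nabla v_j|^2=\int_{\varepsilon f_j(U_j)}|\nabla\sigma_j|^2\longrightarrow8\pi d_j.$$

This limit and (6) remain valid if the $U_j$ are replaced by any smaller fixed concentric discs. The convergence of the energy measures follows. ∎

## 4. Proof of Theorem 2

We now stack all the bubbles at $z=0$, with degrees increasing outwards.

**A chain of spheres.** There are unit spheres $\Sigma_1,\dots,\Sigma_k$ with union $A$, repetitions allowed, and points $P_0,\dots,P_k$ such that

$$P_k=0,\qquad P_{j-1},P_j\in\Sigma_j,\qquad P_{j-1}\ne P_j.$$

To see this, note that the intersection graph of the given spheres is connected. Take a walk in it that visits every sphere and ends at one containing $0$. Choose $P_0\in\Sigma_1$, $P_j\in\Sigma_j\cap\Sigma_{j+1}$ for $0<j<k$, and $P_k=0$. Whenever $P_{j-1}=P_j$, list $\Sigma_j$ twice and insert another point of $\Sigma_j$ between the two equal points.

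Möbius maps act transitively on pairs of distinct points. So there is a degree-one bubble $\sigma_j$ onto $\Sigma_j$ with $\sigma_j(0)=P_{j-1}$ and $\sigma_j(\infty)=P_j$. Let $K$ be a common constant in (2).

**Parameters.** For $j=1,\dots,k$ in turn, set

$$N_j=3+\sum_{l<j}M_l,\qquad K_j=KN_j,$$

and use Lemma 3 to choose $M_j$ satisfying (3). Then put

$$L=3+\sum_{l=1}^kM_l,\qquad r_k=\varepsilon,\qquad r_{j-1}=r_j^{L+1}\quad(2\le j\le k).$$

We apply Proposition 4 with all $p_j=0$ and

$$v_j(z)=\sigma_j\big((z/r_j)^{N_j}\big)-P_j.$$

**Condition (a).** For $t\ge0$ and $N\ge1$, we have $t^{N-1}(1+t^2)\le1+t^{2N}$, because $(1-t^{N-1})(1-t^{N+1})\ge0$. With $t=|z|/r_j$, inequality (2) therefore gives

$$|\nabla v_j|\le\frac{K_j}{r_j}\,\frac{t^{N_j-1}}{1+t^{2N_j}}\le K_j\min\left\{\frac{r_j}{\rho_j^2},\ \frac{|z|^{N_j-1}}{r_j^{N_j}}\right\}. \tag{7}$$

**Condition (b).** Let $i<j$. Using $\rho_l\ge|z|$ for $l<j$ and $\rho_l\ge r_j$ for $l\ge j$, we get

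$$\omega\ge|z|^{N_j-3}\,r_j^{L-N_j}.$$

Apply the first bound in (7) to $v_i$ and the second to $v_j$. Since $r_i\le r_j^{L+1}$, we obtain

$$|\nabla v_i|\,|\nabla v_j|\le K_iK_j\,r_i\,r_j^{-N_j}|z|^{N_j-3}\le K_iK_j\,r_i\,r_j^{-L}\,\omega\le K_iK_j\,\varepsilon\,\omega.$$

**Conclusion.** Proposition 4 gives smooth solutions with $u_\varepsilon=\sum_jv_j+O(\varepsilon)$ in $C^1(B)$. Their energies are bounded, because $\int_{\mathbb C}|\nabla v_j|^2=8\pi N_j$ and $N_j$ does not depend on $\varepsilon$. On $\{\frac12<|z|<2\}$, each $v_j$ tends to $0$ in $C^1$. So $u_\varepsilon|_{\partial D}\to0$ in $C^\infty$ by (F2).

To find the image, put $s_0=0$, $s_k=1$, and $s_j=\sqrt{r_jr_{j+1}}$ for $0<j<k$. The sets $D_j=\{s_{j-1}\le|z|<s_j\}$ partition $D$. Uniformly on $D_j$:

- for $i<j$, we have $|z|/r_i\to\infty$, so $v_i\to0$;
- for $i>j$, we have $|z|/r_i\to0$, so $v_i\to P_{i-1}-P_i$.

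These limits sum to $P_j-P_k=P_j$. Hence

$$u_\varepsilon(z)=\sigma_j\big((z/r_j)^{N_j}\big)+o(1)\qquad\text{uniformly on }D_j.$$

Since $s_{j-1}/r_j\to0$ and $s_j/r_j\to\infty$, the image of $D_j$ under $z\mapsto(z/r_j)^{N_j}$ eventually contains any given compact subset of $\mathbb C\setminus\{0\}$. Therefore $u_\varepsilon(D_j)\to\Sigma_j$ in the Hausdorff sense. Taking the union over $j$ gives $u_\varepsilon(D)\to A$. ∎
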